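\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\PN}{\mathbb{P}^N_K}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{pf}{\noindent{\it Proof}.\ }{\hfill$\Box$\bigskip}

\begin{document}

\title{Connected curves of maximal regularity\\
and an application to\\ generators and extremal secant lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
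A connected reduced curve of degree $d$ spanning $\PP^N$ has
Castelnuovo-Mumford regularity at most $d-N+2$. For $d\ge N+2$, and in
any characteristic, we classify the curves attaining this bound according
to the base scheme of their equations of degree $d-N+1$. It follows that
the ideal of such a curve needs a generator of degree $d-N+2$, which
answers a question of Giaimo, and that the curve has a $(d-N+2)$-secant
line if none of its components is a line.

\medskip\noindent
{\it 2020 Mathematics Subject Classification.
Primary 14H50; Secondary 13D02, 14N05}
\end{abstract}

\section{Introduction}

In this paper we determine when a connected, possibly reducible,
projective curve has the largest regularity allowed by its degree, and we
apply the answer to its defining equations and secant lines.

\medskip

A coherent sheaf $\cF$ on $\PN$ is $m$-regular if $\HH^i(\cF(m-i))=0$ for
every $i\ge1$. A closed subscheme $X\subset\PN$ is $m$-regular if its ideal
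sheaf $\cI_X$ is, and $\reg(X)$ denotes the least such $m$. The
homogeneous ideal $I_X$ is generated in degrees at most $\reg(X)$. In
general it need not have a minimal generator of that degree, because the
regularity may be attained only by higher syzygies.

\medskip

The field $K$ is always algebraically closed, of any characteristic. A
{\it curve} is a reduced closed subscheme of pure dimension one. We write
$\spn X$ for the linear span of $X$, and for a connected curve $C$ we put
\[ \xi(C)=\deg(C)-\dim\spn C+2 .\]
A {\it $k$-secant line} of $C$ is a line, not contained in $C$, which meets
$C$ in a scheme of length at least $k$.

\medskip

Gruson, Lazarsfeld and Peskine \cite{GLP} proved $\reg(C)\le\xi(C)$ for
integral curves. They also showed that, when $\xi(C)\ge4$, equality holds
only if $C$ has a $\xi(C)$-secant line. The condition $\xi(C)\ge4$ is
necessary: an elliptic normal curve of degree at least $4$ has
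$\reg(C)=\xi(C)=3$, and its ideal is generated by quadrics. See also
\cite{BS} for a study of the extremal integral curves.

Giaimo \cite{G} extended the inequality to all connected curves, as
predicted by Eisenbud and Goto \cite{EG}. Here the extremal case behaves
differently. He constructed connected curves in $\PP^4_K$ of arbitrarily
large degree with $\reg(C)=\xi(C)$ and with no $\xi(C)$-secant line. On the
other hand he proved that such a line does exist for extremal curves in
$\PP^3_K$ of degree at least $5$ without linear components. He left open
whether, apart from exceptions of low degree, the ideal of every connected
curve of maximal regularity requires a generator of degree $\reg(C)$.

\medskip

Section~2 gives the classification. Let $C$ be a connected curve with
$\reg(C)=\xi(C)=\xi\ge4$, and let $Y$ be the scheme cut out by the forms of
degree $\xi-1$ vanishing on $C$. We prove that $Y$ is $(\xi-1)$-regular and
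that $\cI_C/\cI_Y$ is one of four explicit sheaves, supported on a line, a
plane or a smooth quadric surface, see Theorem~\ref{main}. As in \cite{G},
we split $C$ into two connected curves, distinguish cases by the
intersection of their spans, and use Caviglia's bound \cite{C} for the
regularity of a union. The existence of a secant line is not a suitable
hypothesis for such an induction. The main point is that our list of four
sheaves is stable under adjoining a line or a point, see (\ref{step}).
The curves with $\xi=3$, which occur in the induction but need not belong
to the list, are treated in (\ref{basepoint}) and (\ref{three}).

\medskip

Section~3 contains the applications. We answer Giaimo's question
affirmatively for all connected curves with $\xi(C)\ge4$, and we extend his
theorem on secant lines from $\PP^3_K$ to every $\PN$, see
Theorem~\ref{appl}. The same theorem accounts for all the extremal curves
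without a $\xi$-secant line: for these, $Y$ is obtained from $C$ by doubling
one linear component. We also compute the last row of the Betti table of
every extremal curve with $\xi\ge4$, see Proposition~\ref{betti}.

\section{The Structure of Connected Curves of Maximal Regularity}

Unions and intersections are scheme-theoretic, and $\cI_{X/T}$ denotes the
ideal sheaf of $X$ in $T$. The modular law for ideals gives
\begin{equation}\label{modular}
(X\cup X')\cap T=X\cup(X'\cap T)\qquad\text{if }X\subset T .
\end{equation}
If $\cF$ is $m$-regular, then it is $(m+1)$-regular and $\cF(m)$ is
globally generated, see \cite[Lecture 14]{M}. For an exact sequence
$0\to\cF'\to\cF\to\cF''\to0$ we use the following facts.
\begin{itemize}
\item[(R1)] If $\cF'$ is $m$-regular, then $\cF$ is $m$-regular if and only
if $\cF''$ is.
\item[(R2)] If $\cF$ is $m$-regular, $\cF''$ is $(m-1)$-regular and
$\HH^0(\cF(m-1))\to\HH^0(\cF''(m-1))$ is surjective, then $\cF'$ is
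$m$-regular.
\end{itemize}
By (R1), for $m\ge1$ the $m$-regularity of a scheme can be tested in any
linear space containing it.

We need two theorems of \cite[Theorems 1.1 and 3.1]{GLP}, valid in every
characteristic. An integral curve $C$ is $\xi(C)$-regular. If moreover
$\dim\spn C\ge3$ and $\reg(C)=\xi(C)\ge4$, then $C$ has a $\xi(C)$-secant
line. Note that $\xi(C)\ge2$ for every connected curve $C$, because its
general hyperplane section spans the hyperplane.

\medskip

Part (a) of the first lemma is due to Caviglia \cite{C}, see also
Sidman \cite{S}. The case division in (c), and its use in (\ref{bound}),
follow \cite{G}.

\begin{lem}\label{union}
Let $X$ be an $m$-regular and $X'$ an $m'$-regular subscheme of $\PN$,
where $m,m'\ge1$. Put $\Lambda=\spn X\cap\spn{X'}$.
\begin{itemize}
\item[\rm(a)] If $X\cap X'$ is finite, then $X\cup X'$ is $(m+m')$-regular.
\item[\rm(b)] If $\emptyset\ne\Lambda\subset X\cap X'$, then $X\cup X'$ is
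$\max\{m,m',2\}$-regular.
\item[\rm(c)] If $X\cap X'$ is finite and nonempty and $m,m'\ge2$, then
$X\cup X'$ is $(m+m'-2+\dim\Lambda)$-regular.
\item[\rm(d)] If $Z$ is a line, or a scheme of length two which meets $X$,
then $X\cup Z$ is $(m+1)$-regular.
\end{itemize}
\end{lem}

\begin{pf}
(a) The sheaf $\cI_X$ has a resolution whose $i$-th term is a sum of copies
of $\cO(-m-i)$. Tensoring with $\cI_{X'}$ gives a complex which is exact
outside the finite set $X\cap X'$, and whose $i$-th term is
$(m+m'+i)$-regular. Splitting it into short exact sequences shows that
$\cI_X\otimes\cI_{X'}$ is $(m+m')$-regular. The map
$\cI_X\otimes\cI_{X'}\to\cI_{X\cup X'}$ has kernel and cokernel of finite
length, so (a) follows.

(b) Here $I_X+I_{X'}=I_\Lambda$. Apply (R2) to
$0\to\cI_{X\cup X'}\to\cI_X\oplus\cI_{X'}\to\cI_\Lambda\to0$.

(d) A line either lies in $X$ or is covered by (a). In the other case
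$\cI_X/\cI_{X\cup Z}$ has length at most one, and (R2) applies because
$\cI_X(m)$ is globally generated.

(c) This follows from (a) if $\dim\Lambda\ge2$, and from (b) if
$\dim\Lambda=0$. Let $\Lambda$ be a line. By (d) and (b),
$X\cup X'\cup\Lambda$ is $(\max\{m,m'\}+1)$-regular, hence
$(m+m'-1)$-regular. So we may assume $\Lambda\not\subset X\cup X'$. Applying
(\ref{modular}) first with $\spn X$ and then with $\Lambda$, we get
\[(X\cup X')\cap\Lambda=(X\cap\Lambda)\cup(X'\cap\Lambda).\]
The two schemes on the right have lengths at most $m$ and $m'$, and they
have a point in common. Therefore
$\cI_{X\cup X'}/\cI_{X\cup X'\cup\Lambda}\cong\cO_\Lambda(-k)$ with
$k\le m+m'-1$, and (R1) applies.
\end{pf}

\begin{lem}\label{bound}
Let $C$ be a connected curve and $X\subset\spn C$ a $2$-regular subscheme
meeting $C$. Let $a$ be the sum of the degrees of the components of $C$
contained in $X$. Then $C\cup X$ is $(\xi(C)-a+\dim\spn X)$-regular. In
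particular $C$ is $\xi(C)$-regular.
\end{lem}

\begin{pf}
Order the components $D_1,\dots,D_s$ of $C$ not contained in $X$ so that
$D_j$ meets $X_{j-1}=X\cup D_1\cup\dots\cup D_{j-1}$. Put $m_0=2$ and
\[ m_j=m_{j-1}+\xi(D_j)-2+\dim(\spn{X_{j-1}}\cap\spn{D_j}).\]
By (\ref{union})(c), $X_j$ is $m_j$-regular. Since
$m_j-m_{j-1}=\deg(D_j)-\dim\spn{X_j}+\dim\spn{X_{j-1}}$, the number $m_s$
has the stated value. Taking for $X$ a point of $C$ gives the last
assertion, which is Giaimo's theorem.
\end{pf}

\begin{lem}\label{section}
Let $C$ be a connected curve and $\Lambda\subset\spn C$ a linear space. Let
$D$ be the union, possibly empty, of the components of $C$ contained in
$\Lambda$. Let $c$ be the number of connected components of $D$, and put
$w=\len(\cI_D/\cI_{C\cap\Lambda})$. Then
\[\deg(D)+c+w\le\xi(C)+\dim\Lambda-1 .\]
\end{lem}

\begin{pf}
We work in $\spn C=\PP^n_K$. If $\Lambda=\PP^n_K$, equality holds.
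Otherwise let $D'$ be the union of the other components of $C$, and let
$c'$ be the number of its connected components. As $C$ is connected,
$\len(D\cap D')\ge c+c'-1$.

Choose a hyperplane $H\supset\Lambda$ containing no component of $D'$.
Restriction to $D'$ identifies $\cI_D/\cI_C$ with $\cI_{D\cap D'/D'}$, and
$\cI_{C\cap H}/\cI_C$ with $\cI_{D'\cap H/D'}\cong\cO_{D'}(-1)$. Hence
$\cT=\cI_{C\cap\Lambda}/\cI_{C\cap H}$ has length
\[\deg(D')-\len(D\cap D')-w\le\deg(D')-c-c'+1-w .\]
The linear forms vanishing on $\Lambda$ map to $\HH^0(\cT(1))$, and the
kernel of this map embeds in $\HH^0(\cO_{D'})\cong K^{c'}$. Thus
$n-\dim\Lambda\le\deg(D')-c+1-w$, which is the required inequality.
\end{pf}

We now introduce the four sheaves. For an integer $m\ge3$ consider
\begin{itemize}
\item[(I)] $\cO_L(-m)$, where $L$ is a line;
\item[(II)] $\cO_\Pi(-m)$, where $\Pi$ is a plane;
\item[(III)] $\cI_{q/\Pi}(1-m)$, where $q$ is a point of a plane $\Pi$;
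\item[(IV)] $\cO_\Sigma(-E-mF)$, where $\Sigma$ is a smooth quadric surface
and $E$, $F$ are the classes of its two rulings.
\end{itemize}
Each of these sheaves $\cQ$ is $m$-regular and has $\HH^0(\cQ(j))=0$ for
$j\le m-1$. We say that a scheme $X$ is {\it of type} (I), (II), (III) or
(IV) {\it in degree $m$} if there is an $(m-1)$-regular scheme $Y\supset X$
such that $\cI_X/\cI_Y$ is isomorphic to the corresponding sheaf $\cQ$. For
a connected curve $C$ the degree is understood to be $\xi(C)$.

In this situation $I_X$ and $I_Y$ agree in degrees at most $m-1$. So $Y$ is
the scheme cut out by the forms of degree $m-1$ in $I_X$. In particular $Y$
and the type are unique, $Y\subset\spn X$, and $\reg(X)=m$. The support
$L$, $\Pi$ or $\Sigma$ of $\cQ$ is contained in $Y$.

We call a sheaf {\it $m$-admissible} if it has an $(m-1)$-regular subsheaf
whose quotient is zero or one of (I)--(IV). A scheme is $m$-admissible if
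its ideal sheaf is, that is, if it is $(m-1)$-regular or of one of the four
types in degree $m$. By (R1), an extension of an $m$-admissible quotient by
an $(m-1)$-regular subsheaf is $m$-admissible.

\begin{lem}\label{transfer}
Let $X$ be a scheme and $\Lambda$ a linear space. If $X\cup\Lambda$ is
$(m-1)$-regular and $X\cap\Lambda$ is $m$-admissible, then $X$ is
$m$-admissible.
\end{lem}

\begin{pf}
The $(m-1)$-regular scheme $Y\supset X\cap\Lambda$ given by the hypothesis
lies in $\Lambda$, and $\cI_{Y/\Lambda}$ is $(m-1)$-regular. So
$\cI_X/\cI_{X\cup\Lambda}\cong\cI_{X\cap\Lambda/\Lambda}$ is
$m$-admissible.
\end{pf}

\begin{lem}\label{surface}
Let $C$ be a connected curve with $\xi=\xi(C)\ge3$.
\begin{itemize}
\item[\rm(a)] If $C$ contains a plane curve of degree $\xi$, then $C$ is of
type {\rm(II)}.
\item[\rm(b)] $C$ is of type {\rm(IV)} if and only if it contains a divisor
of class $E+\xi F$ on a smooth quadric surface $\Sigma$. In this case
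$Y=C\cup\Sigma$, and $Y$ is $2$-regular.
\end{itemize}
\end{lem}

\begin{pf}
Let $D\subset C$ be the plane curve or the divisor in question, and let $T$
be the plane or the quadric. By (\ref{section}) we have $C\cap\spn T=D$.
So $\cI_C/\cI_{C\cup T}\cong\cO_T(-D)$, and $C\cup T$ is $2$-regular by
(\ref{bound}).

Conversely, let $C$ be of type (IV). Since $\Sigma\subset Y$, the line
bundle $\cO_\Sigma(-E-\xi F)$ maps onto the nonzero ideal
$\cI_{C\cap\Sigma/\Sigma}$. This map is an isomorphism, so $C\cap\Sigma$ is
a divisor of class $E+\xi F$.
\end{pf}

\begin{lem}\label{plane}
Let $C$ be a connected curve with $\xi=\xi(C)\ge4$. If $\Pi\subset\spn C$
is a plane and $C\cup\Pi$ is $(\xi-1)$-regular, then $C$ is
$\xi$-admissible.
\end{lem}

\begin{pf}
For a finite scheme $W\subset\Pi$ and a line $L\subset\Pi$ with
$\len(W\cap L)=k$, there is an exact sequence
\begin{equation}\label{residual}
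0\to\cI_{W'/\Pi}(-1)\to\cI_{W/\Pi}\to\cO_L(-k)\to0,
\end{equation}
where $W'\subset W$ has length $\len(W)-k$. We first recall a well-known
consequence: if $\len(W)\le2t+1$ and no line meets $W$ in length $t+2$ or
more, then $\HH^1(\cI_{W/\Pi}(t))=0$. This is clear if $\len(W)\le1$.
Otherwise take $L$ with $k$ maximal, so that $2\le k\le t+1$ and
$\len(W')\le2t-1$. No line meets $W'$ in length $t+1$ or more, since then
$k\ge t+1$ and $\len(W)\ge2t+2$. So induction on $t$ applies.

It suffices to prove that $\cR=\cI_C/\cI_{C\cup\Pi}$ is $\xi$-admissible.
We have $\cR\cong\cI_{W/\Pi}(-a)$, where $a$ is the degree of the union of
the components of $C$ in $\Pi$ and $W$ is finite of length $w$. By
(\ref{section}), $a+w\le\xi$ if $a\ge1$, and $w\le\xi+1$ if $a=0$.

If $w=0$, then $\cR$ is $(\xi-1)$-regular unless $a=\xi$, which gives (II).
If $w=1$, then $\cR$ is $(\xi-1)$-regular unless $a=\xi-1$, which gives
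(III).

Let $w\ge2$ and put $t=\xi-a-2\ge0$. Then $w\le t+2$ if $a\ge1$, while
$w\le t+3$ and $t\ge2$ if $a=0$. If no line meets $W$ in length $t+2$ or
more, then $t\ge1$ and $w\le2t+1$, so $\cR$ is $(\xi-1)$-regular. Otherwise
let $L$ be such a line. As $\cR(\xi)$ is globally generated, $k=t+2$. By
(\ref{residual}), $\cR$ maps onto $\cO_L(-\xi)$ with kernel
$\cI_{W'/\Pi}(-a-1)$. Either $W'=\emptyset$ and $a\le\xi-2$, or $W'$ is a
point and $a=0$. In both cases the kernel is $(\xi-1)$-regular.
\end{pf}

The next lemma starts the induction. It is essentially known, compare
\cite[\S3]{GLP} and \cite{BS}; we deduce the form we need from the
existence of the secant line.

\begin{lem}\label{integral}
An integral curve $C$ with $\xi=\xi(C)\ge4$ is $\xi$-admissible.
\end{lem}

\begin{pf}
Put $n=\dim\spn C$ and $d=\deg(C)=\xi+n-2$. By (\ref{surface})(a) we may
assume $n\ge3$ and $\reg(C)=\xi$. Then there is a line $L$ such that
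$Z=C\cap L$ has length $\xi$.

Let $\nu:\widetilde C\to C$ be the normalization and $G=\nu^{-1}(Z)$. For a
general linear form $\ell$ vanishing on $L$ we have
\[\xi\le\sum_{z\in Z}\len(\cO_{C,z}/(\ell))=\deg(G).\]
The hyperplanes through $L$ cut out, residually to $G$, a linear system of
dimension $n-2\ge1$ and degree $d-\deg(G)\le n-2$. Hence
$\widetilde C\cong\PP^1_K$, the system is complete of degree $n-2$, and
$\deg(G)=\xi$. So $Z$ is a Cartier divisor on $C$, and the projection from
$L$ extends to a morphism on $C$. Its composite with $\nu$ is an embedding.
Therefore $C\cong\PP^1_K$.

Let $R=K[s,t]$ and let $g\in R_\xi$ define $Z$. The linear forms restrict
to $U\oplus gR_{n-2}\subset R_d$, where $U=Ku_0+Ku_1$ corresponds to
coordinates on $L$. We may assume that $t$ and $u_0$ vanish nowhere on $Z$.
Each of $x=s/t$ and $y=u_1/u_0$ generates the $\xi$-dimensional algebra
$A=\HH^0(\cO_Z)$. Let $A_{i,j}$ be the span of the $x^\alpha y^\beta$ with
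$0\le\alpha\le i$ and $0\le\beta\le j$. A subspace which contains $1$ and
is stable under $x$, or under $y$, equals $A$. So raising $i$ or $j$
enlarges $A_{i,j}$ until $A$ is reached. Thus
$\dim A_{i,j}\ge\min\{\xi,i+j+1\}$. If $\dim A_{1,1}=4$, then
$\dim A_{i,j}\ge\min\{\xi,i+j+2\}$ for $i,j\ge1$.

First assume that $n\ge4$ or $\dim A_{1,1}=4$. Put $e=\xi-2$. Then
$A_{i(n-2),\,e-i}=A$ for $1\le i\le e-1$, so $U^{e-i}R_{i(n-2)}$ maps onto
$(R/gR)_{ed-i\xi}$. The image of $\HH^0(\cI_L(e))$ in $R_{ed}$ is
\[\sum_{i=1}^e g^i\,U^{e-i}R_{i(n-2)} .\]
By descending induction it contains $g^iR_{ed-i\xi}$ for $i=e,\dots,1$. So
it is all of $\HH^0(\cI_{Z/C}(e))$. The sheaf $\cI_{Z/C}$ is $2$-regular
since $d>\xi$. Applying (R2) to
$0\to\cI_{C\cup L}\to\cI_L\to\cI_{Z/C}\to0$, we find that $C\cup L$ is
$(\xi-1)$-regular. So $C$ is of type (I).

Next assume that $n=3$ and $\dim A_{1,1}\le3$. Then $a_0u_0+a_1u_1=gb$ with
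$b\in R_2$ and $a_0,a_1\in R_1$ not both zero. The forms $a_0,a_1$ are
independent, since otherwise a nonzero linear form on $L$ would vanish on a
subscheme of $Z$ of length at least $\xi-1$. In the coordinates $u_0,u_1$,
$z_0=gs$, $z_1=gt$, the smooth quadric
\[a_0(z_0,z_1)u_0+a_1(z_0,z_1)u_1=b(z_0,z_1)\]
contains $C$ and $L$. Since $C\cdot L=\xi$ and $d=\xi+1$, the curve $C$ has
class $E+\xi F$, where $E$ is the class of $L$. So $C$ is of type (IV) by
(\ref{surface}).
\end{pf}

\begin{lem}\label{step}
Let $B$ be a connected curve with $m=\xi(B)\ge3$, and assume that $B$ is
$m$-admissible. Let $Z$ be a line or a scheme of length two, and assume
that $Z$ meets $B$. Then $B\cup Z$ is $(m+1)$-admissible.
\end{lem}

\begin{pf}
By (\ref{union})(d) we may assume that $B$ is of one of the four types,
with scheme $Y$ and sheaf $\cQ=\cI_B/\cI_Y$. Again by (\ref{union})(d),
$Y\cup Z$ is $m$-regular. So it suffices to show that
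$\cR=\cI_{B\cup Z}/\cI_{Y\cup Z}$ is $(m+1)$-admissible. There is an exact
sequence
\begin{equation}\label{RQT}
0\to\cR\to\cQ\to\cT\to0,\qquad\cT=\cI_{B\cap Z}/\cI_{Y\cap Z}.
\end{equation}

We claim that either $\cT$ has length at most one, or $Z$ is a line and
$\cT$ is a line bundle on it. This is clear unless $Z$ is a line not
contained in $Y$. In that case, for the types (I)--(III), the support of
$\cQ$ meets $Z$ in at most one reduced point, and $\cT$ is a cyclic module
over this point. For the type (IV), $Y$ is $2$-regular by (\ref{surface}),
so $\len(Y\cap Z)\le2$, while $B\cap Z\ne\emptyset$. This proves the claim.

If $\cT=0$, then $\cR=\cQ$ is $m$-regular. In the other cases we use that
$\cO_\Pi(-m)$ and $\cO_\Sigma(-2E-mF)$ are $m$-regular.

Let $\cT$ have length one, with support $p$. For the type (I) we get
$\cR\cong\cO_L(-m-1)$, and for the type (II) we get
$\cR\cong\cI_{p/\Pi}(-m)$. For the type (III) we get
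$\cR\cong\cI_{W/\Pi}(1-m)$ with $\len(W)=2$. This is an extension of
$\cO_L(-m-1)$ by $\cO_\Pi(-m)$, where $L=\spn W$. For the type (IV), $\cR$
is an extension of $\cO_L(-m-1)$ by $\cO_\Sigma(-2E-mF)$, where $L$ is the
line of class $E$ through $p$.

Let $\cT$ be a line bundle on $Z$. Then $Z$ lies in the support of $\cQ$,
and $\cT$ is $\cQ\otimes\cO_Z$ modulo torsion. For the type (I) we get
$\cR=0$, and for the type (II) we get $\cR\cong\cO_\Pi(-m-1)$. For the type
(III), $\cR$ is $\cO_\Pi(-m)$ if $q\in Z$ and $\cI_{q/\Pi}(-m)$ if
$q\notin Z$. For the type (IV), $\cR$ is $\cO_\Sigma(-2E-mF)$ or
$\cO_\Sigma(-E-(m+1)F)$, according to the class of $Z$.

All these sheaves are $(m+1)$-admissible.
\end{pf}

A curve with $\xi=3$ need not be $3$-admissible. The next two lemmas show
that the conclusion of (\ref{step}) holds for it nevertheless.

\begin{lem}\label{basepoint}
Let $B$ be a connected curve spanning $\PP^n_K$, with $\xi(B)=3$ and
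containing no plane cubic. Let $B\subset B'\subset\PP^n_K$, where
$\cI_B/\cI_{B'}$ has length one and support $q$. Assume that every quadric
containing $B$ contains $B'$. Then there are a line $L$ through $q$ and a
$3$-regular scheme $Y\supset B'$ with $\cI_B/\cI_Y\cong\cO_L(-3)$.
\end{lem}

\begin{pf}
Here $n\ge3$ and $\deg(B)=n+1$. Since $B$ is $3$-regular, Riemann-Roch
gives
\begin{equation}\label{RR}
h^1(\cI_B(1))+h^1(\cO_B)=1,\qquad h^0(\cO_B(2))\le2n+3 .
\end{equation}
In particular $B$ lies on a quadric.

\medskip

First we show that $h^1(\cO_B)=0$. Suppose not. Then $\HH^1(\cI_B(j))=0$
for all $j$, so $I_B$ has generators in the same degrees as the ideal of a
general hyperplane section $\Gamma\subset\PP^{n-1}_K$. Let $\eta$ span
$\HH^0(\omega_B)$, and let $D$ be the union of the components on which
$\eta$ is not identically zero. Then $\eta\in\HH^0(\omega_D)$, so some
connected component $D_0$ of $D$ is not $2$-regular. Thus $\xi(D_0)\ge3$.
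As $D_0$ is not a plane cubic, $\deg(D)\ge4$.

The $n+1$ points of $\Gamma$ satisfy a unique linear relation, given by the
connecting map $\HH^0(\cO_\Gamma(1))\to\HH^1(\cO_B)$. By duality it
involves exactly the points at which $\eta$ does not vanish, that is, the
points of $\Gamma\cap D$. So we may take $\Gamma$ to consist of the $n$
coordinate points and $(1:\dots:1:0:\dots:0)$, with $s+1=\deg(D)-1\ge3$
entries equal to $1$. Its ideal contains
\[x_ix_j\quad(i<j,\ j>s),\qquad x_ix_j-x_0x_1\quad(i<j\le s).\]
As $s\ge2$, every monomial of degree $e\ge2$ is congruent modulo these
quadrics to zero, to a power of a variable, or to $x_0^{e-1}x_1$. Hence
they generate the ideal of $\Gamma$. Then $I_B$ is generated by quadrics,
which contradicts the existence of $B'$.

\medskip

Put $\cI=\cI_{B'}$. We now have
\[h^1(\cI(1))=2,\qquad h^1(\cI(2))=1,\qquad \HH^2(\cI)=\HH^2(\cI(1))=0 .\]
Let $V$ be the space of linear forms, and let $V_0$ be the kernel of
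\[V\to\Hom(\HH^1(\cI(1)),\HH^1(\cI(2))).\]
It has codimension at most two. Let $L$ be any line whose space $V_L$ of
linear equations is contained in $V_0$.

Consider the Koszul complex with terms $\bigwedge^jV_L\otimes\cI(2-j)$,
$0\le j\le n-1$. Its homology sheaves are supported on $L$. Also
$\HH^j(\cI(2-j))=0$ for $2\le j\le n-1$, where for $j\ge3$ we use
$\dim B'=1$. Splitting the complex into short exact sequences, we see that
$V_L\otimes\HH^1(\cI(1))\to\HH^1(\cI_L\cI(2))$ is surjective. Since
$V_L\subset V_0$, it follows that $\HH^1(\cI(2))$ injects into
$\HH^1(\cI\otimes\cO_L(2))$. Projecting to a suitable summand of
$\cI\otimes\cO_L$, we obtain an exact sequence
\begin{equation}\label{Yseq}
0\to\cI_Y\to\cI\to\cO_L(-k)\to0
\end{equation}
such that $\HH^1(\cI(2))\to\HH^1(\cO_L(2-k))$ is injective. In particular
$k\ge4$.

The sheaf $\cF=\cI_B/\cI_Y$ is an extension of $\cO_q$ by $\cO_L(-k)$. It
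does not split, because $\cF(3)$ is globally generated. So $\cF$ has no
nonzero subsheaf of finite length. Hence $q\in L$, $\cI_L\cF=0$ and
$\cF\cong\cO_L(1-k)$. Global generation now gives $k=4$. In particular
every quadric containing $B$ contains $Y$, and hence $L$.

If $V_0$ had codimension at most one, this would apply to all the lines
through some point. That is impossible, since $B$ lies on a quadric. So
$V_0$ has codimension two, and no nonzero element of $\HH^1(\cI(1))$ is
annihilated by $V$. Therefore $\HH^1(\cI(1))\to\HH^1(\cO_L(-3))$ is
injective, and so bijective. Now (\ref{Yseq}) gives
$\HH^1(\cI_Y(2))=\HH^2(\cI_Y(1))=0$. As $\dim Y=1$, the scheme $Y$ is
$3$-regular.
\end{pf}

\begin{lem}\label{three}
Let $B$ be a connected curve with $\xi(B)=3$. Let $Z\subset\spn B$ be a
line or a scheme of length two, and assume that $Z$ meets $B$. Then
$B\cup Z$ is $4$-admissible.
\end{lem}

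\begin{pf}
We work in $\spn B=\PP^n_K$ and may assume $Z\not\subset B$. By
(\ref{surface})(a) and (\ref{step}) we may also assume that $B$ contains no
plane cubic. The sheaf $\cG=\cI_B/\cI_{B\cup Z}$ has length one, or $Z$ is
a line and $\cG\cong\cO_Z(-k)$ with $k\ge1$. Let $\cG'$ be the image of
$\HH^0(\cI_B(2))\otimes\cO(-2)$ in $\cG$.

\medskip

First assume that $\cG/\cG'$ has finite length. If $Z$ is a line, then
$\cG'$ is $\cO_Z(-1)$ or $\cO_Z(-2)$. So in every case $\cG'$ is
$2$-regular, the map $\HH^0(\cI_B(2))\to\HH^0(\cG'(2))$ is surjective, and
$\len(\cG/\cG')\le1$. If $\cG'=\cG$, then $B\cup Z$ is $3$-regular by (R2).
Otherwise let $\cI_{B'}$ be the kernel of $\cI_B\to\cG/\cG'$, and take $L$
and $Y$ as in (\ref{basepoint}). Since $\cI_Y\subset\cI_{B'}$ and
$\HH^0(\cI_Y(2))=\HH^0(\cI_B(2))$, the image of $\cI_Y$ in $\cG$ is $\cG'$.
So $Y\cup Z$ is $3$-regular by (R2). As in (\ref{RQT}), the sheaf
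$\cI_{B\cup Z}/\cI_{Y\cup Z}$ is the kernel of $\cO_L(-3)\to\cG/\cG'$,
which is $\cO_L(-4)$. Thus $B\cup Z$ is of type (I) in degree $4$.

\medskip

In the remaining case $Z$ is a line lying on every quadric through $B$, and
$B\cup Z$ is a connected curve with $\xi(B\cup Z)=4$. For
$q\in Z\setminus B$, apply (\ref{basepoint}) to $B\cup\{q\}$, and let $L_q$
and $Y_q$ be the result. The line $L_q$ lies in $Y_q$ but not in $B$. So
the surjection $\cI_B/\cI_{Y_q}\to\cI_{B\cap L_q/L_q}$ is an isomorphism.
This means that $\len(B\cap L_q)=3$ and $Y_q=B\cup L_q$. If $L_q=Z$ for
some $q$, then $B\cup Z$ is $3$-regular. So we may assume that
$L_q\ne Z$ for all $q$. Then the lines $L_q$ are distinct.

Take an irreducible component of positive dimension of the closure of
$\{L_q\}$ in the Grassmannian, and let $T$ be the variety swept out by its
lines. Then $\dim T\ge2$, the variety $T$ contains $Z$ and infinitely many
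$L_q$, and $T$ lies on every quadric through $B$. Let $H$ be a general
hyperplane. The variety $T\cap H$ is integral; let $s$ be the dimension of
its span. We can choose $n-1-s$ points of $B\cap H$ which together with
$T\cap H$ span $H$. Writing $h_X$ for the Hilbert function of $X$, we get
from (\ref{RR})
\[2n+3\ge h_{B\cup T}(2)\ge n+1+h_{(B\cup T)\cap H}(2)
\ge2n-s+h_{T\cap H}(2).\]
An integral variety of positive dimension spanning $\PP^s_K$ imposes at
least $2s+1$ conditions on quadrics. Hence $2s+1\le h_{T\cap H}(2)\le s+3$,
and $T\cap H$ is a line or a conic. So $T$ is a plane or a quadric surface.

Suppose that $T$ is a plane, and write
$\cI_{B\cap T/T}\cong\cI_{W/T}(-a)$ with $W$ finite. Each $L_q\subset T$
meets $W$ in length $3-a$. If $a\le1$, two of these lines give
$\len(W)\ge5-2a$, contrary to (\ref{section}). So $a\ge2$, and $B\cup Z$
contains a curve of degree at least $3$ in $T$. By (\ref{bound}),
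$B\cup Z\cup T$ is $3$-regular, and (\ref{plane}) applies.

Finally suppose that $T$ is a quadric. It is not a cone, since two of its
lines pass through each of infinitely many points of $Z$. So $T$ is smooth.
Let $F$ be the class of $Z$ and $E$ that of the lines $L_q\subset T$. Let
$D$ be the union of the components of $B$ in $T$. Then $D\cdot E=3$, so $D$
has class $eE+3F$. By (\ref{section}), the union $D_1$ of the components of
$B$ in $\spn T$ satisfies $\deg(D_1)+c\le5$, where $c$ is the number of its
connected components. Thus $e\le1$. If $e=0$, then $D$ consists of three
disjoint lines, and $D_1$ must be the union of $D$ and a line meeting all
three. This line lies on $T$, contrary to the definition of $D$. So $e=1$,
and $D\cup Z$ has class $E+4F$. By (\ref{surface})(b), $B\cup Z$ is of type
(IV).
\end{pf}

\begin{thm}\label{main}
Let $C\subset\PN$ be a connected curve with $\xi=\xi(C)\ge4$, and let $Y$
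be the scheme cut out by the forms of degree $\xi-1$ vanishing on $C$. Then
$\reg(C)=\xi$ if and only if $Y$ is $(\xi-1)$-regular and $\cI_C/\cI_Y$ is
isomorphic to one of
\[\cO_L(-\xi),\qquad\cO_\Pi(-\xi),\qquad\cI_{q/\Pi}(1-\xi),\qquad
\cO_\Sigma(-E-\xi F).\]
\end{thm}

\begin{pf}
We have to prove that $C$ is $\xi$-admissible. We use induction on the
number of irreducible components, the integral case being
(\ref{integral}). Let $C$ be reducible and not $(\xi-1)$-regular. Removing
an edge from a spanning tree of the intersection graph of its components,
we write $C=C_1\cup C_2$, where $C_1$ and $C_2$ are connected curves
without common components. Put $\xi_i=\xi(C_i)$, with $\xi_1\ge\xi_2\ge2$,
and $\Lambda=\spn{C_1}\cap\spn{C_2}$. Then
\[\xi=\xi_1+\xi_2-2+\dim\Lambda .\]
By (\ref{union})(a), $C$ is $(\xi_1+\xi_2)$-regular, so $\dim\Lambda\le2$.

\medskip

First let $\Lambda$ be a plane. Each $C_i\cup\Lambda$ is
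$(\xi_i+1)$-regular, by (\ref{union})(a) if $C_i\cap\Lambda$ is finite and
by (\ref{bound}) otherwise. By (\ref{union})(b), $C\cup\Lambda$ is
$(\xi_1+1)$-regular. Since $\xi_1+1\le\xi-1$, we conclude by (\ref{plane}).

\medskip

Next let $\Lambda$ be a point. By (\ref{union})(b) we must have $\xi_1=\xi$
and $\xi_2=2$. By (\ref{modular}), $C\cap\spn{C_1}=C_1$, and this curve is
$\xi$-admissible by induction. The scheme
$C\cup\spn{C_1}=\spn{C_1}\cup C_2$ is $2$-regular by (\ref{union})(b). We
conclude by (\ref{transfer}).

\medskip

Now let $\Lambda$ be a line and $\xi_2\ge3$. By (\ref{union})(d) and (b),
$C\cup\Lambda$ is $(\xi_1+1)$-regular, and $\xi_1+1\le\xi-1$. Since
$\reg(C)=\xi$, it follows that $\Lambda\not\subset C$ and
$\cI_C/\cI_{C\cup\Lambda}\cong\cO_\Lambda(-\xi)$. So $C$ is of type (I).

\medskip

Finally let $\Lambda$ be a line and $\xi_2=2$, so that $\xi_1=\xi-1\ge3$.
As $C_2$ is $2$-regular, $Z=C_2\cap\Lambda$ is either $\Lambda$ or a scheme
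of length at most two. It meets $C_1$. The scheme $C\cup\spn{C_1}$ is
$3$-regular, by (\ref{union})(b) if $Z=\Lambda$ and by (\ref{union})(c)
otherwise. By (\ref{modular}), $C\cap\spn{C_1}=C_1\cup Z$. If
$Z\subset C_1$, this scheme is $(\xi-1)$-regular. Otherwise $Z$ is a line
or has length two. Then $C_1\cup Z$ is $\xi$-admissible, by (\ref{three})
if $\xi_1=3$, and by induction and (\ref{step}) if $\xi_1\ge4$. We conclude
again by (\ref{transfer}).
\end{pf}

\section{An Application to Generators of the Ideal and to Extremal Secant
Lines}

Let $C\subset\PN$ be a nondegenerate connected curve of degree $d$, and put
$\xi=d-N+2$. We call a line $L$ {\it extremal} for $C$ if there is a
nonzero map $\cI_C\to\cO_L(-\xi)$. Such a map is surjective, because
$\cI_C(\xi)$ is globally generated. If $L\not\subset C$, then
$\cI_C\otimes\cO_L$ modulo torsion is $\cI_{C\cap L/L}$. So the extremal
lines not contained in $C$ are exactly the $\xi$-secant lines. A component
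of $C$ may also be extremal.

For integral curves the following theorem is contained in \cite{GLP}. The
existence of a $\xi$-secant line for extremal curves without linear
components is proved in \cite{G} for $N=3$.

\begin{thm}\label{appl}
Let $C\subset\PN$ be a nondegenerate connected curve of degree $d\ge N+2$,
and put $\xi=d-N+2$. The following conditions are equivalent.
\begin{itemize}
\item[\rm(a)] $\reg(C)=\xi$.
\item[\rm(b)] The ideal $I_C$ has a minimal generator of degree $\xi$.
\item[\rm(c)] $C$ is not cut out scheme-theoretically by forms of degree
$\xi-1$.
\item[\rm(d)] $C$ has an extremal line.
\end{itemize}
Assume that they hold and that $C$ has no $\xi$-secant line. Then the
extremal line $L$ is unique and is a component of $C$. The forms of degree
$\xi-1$ in $I_C$ cut out a scheme which coincides with $C$ outside $L$ and
has multiplicity two along $L$.

In particular, if no component of $C$ is a line, then $\reg(C)=\xi$ if and
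only if $C$ has a $\xi$-secant line.
\end{thm}

\begin{pf}
We have (d)$\Rightarrow$(c), because $\HH^0(\cO_L(-1))=0$. As $C$ is
$\xi$-regular, (c)$\Rightarrow$(b)$\Rightarrow$(a).

Assume (a), and let $Y$ and $\cQ=\cI_C/\cI_Y$ be as in (\ref{main}). Every
map $\cI_C\to\cO_L(-\xi)$ vanishes on $\cI_Y$, since $\cI_Y(\xi-1)$ is
globally generated. So the extremal lines can be read off from $\cQ$. For
the type (I) the only one is $L$. For the type (II) they are the lines in
$\Pi$, for the type (III) the lines in $\Pi$ through $q$, and for the type
(IV) the lines of class $E$. This proves (d).

In the last three types there are infinitely many extremal lines, and only
finitely many lie in $C$. So a curve with no $\xi$-secant line is of type
(I) with $L\subset C$, and $\cI_C/\cI_Y\cong\cO_L(-\xi)$ gives the
description of $Y$.
\end{pf}

The type also determines all the syzygies and cohomology groups by which
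the regularity is attained. Let $S$ be the homogeneous coordinate ring of
$\PN$.

\begin{prop}\label{betti}
Let $C$ satisfy the conditions of {\rm(\ref{appl})}, and put
$Q=\bigoplus_j\HH^0(\cQ(j))$, where $\cQ=\cI_C/\cI_Y$. Then
\[\Tor^S_i(I_C,K)_{i+\xi}\cong\Tor^S_i(Q,K)_{i+\xi}\qquad\text{for all }i\ge0.\]
Moreover we have the following values.
\begin{center}
{\rm
\begin{tabular}{l|cccc}
type & (I) & (II) & (III) & (IV)\\ \hline
minimal generators of $I_C$ of degree $\xi$ & $1$ & $1$ & $2$ & $\xi$\\
$h^1(\cI_C(\xi-2))$ & $1$ & $0$ & $1$ & $\xi-2$\\
$h^2(\cI_C(\xi-3))$ & $0$ & $1$ & $0$ & $0$
\end{tabular}}
\end{center}
\end{prop}

\begin{pf}
The module $Q$ vanishes in degrees below $\xi$, and $Y$ is
$(\xi-1)$-regular. So $0\to I_Y\to I_C\to Q\to0$ is exact, and
$\Tor_i^S(I_Y,K)$ and $\Tor_{i-1}^S(I_Y,K)$ vanish in degree $i+\xi$. This
gives the isomorphism. For the same reason the three rows of the table are
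$h^0(\cQ(\xi))$, $h^1(\cQ(\xi-2))$ and $h^2(\cQ(\xi-3))$, which are computed
directly from the four sheaves.
\end{pf}

We close by showing that the doubled line in (\ref{appl}) occurs for every
$N\ge3$ and every degree in the range of the theorem. The first extremal
curves without $\xi$-secant lines were given in \cite{G}, for $N=4$.

\begin{prop}\label{example}
For all $N\ge3$ and $d\ge N+2$ there is a nondegenerate connected union of
$d$ lines in $\PN$ which has regularity $d-N+2$ and has no $(d-N+2)$-secant
line.
\end{prop}

\begin{pf}
Take coordinates $s,t,x_0,\dots,x_{N-2}$, and let $L$ be the line
$x_0=\dots=x_{N-2}=0$. Choose distinct $\lambda_1,\dots,\lambda_{d-1}\in K$
and general $\mu_1,\dots,\mu_{d-1}\in K$. Let $M_i$ be the line joining
\[p_i=(1:\lambda_i:0:\dots:0)\qquad\text{and}\qquad
(0:\mu_i:1:\lambda_i:\dots:\lambda_i^{N-2}).\]
The $M_i$ are pairwise disjoint, and $C=L\cup M_1\cup\dots\cup M_{d-1}$ is
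connected and nondegenerate.

Write a form in $I_C$ as $\sum_j\alpha_j(s,t)x_j$ modulo $I_L^2$. Its
derivative along $M_i$ vanishes at $p_i$. So
$\sum_j\alpha_js^{N-2-j}t^j$ is divisible by $\prod_i(t-\lambda_is)$. Taking
the quotient defines a map $\cI_C\to\cO_L(N-2-d)$, which is nonzero because
$\cI_C=\cI_L$ at a general point of $L$. Thus $L$ is extremal and
$\reg(C)=\xi=d-N+2$.

The curve $C$ is not of type (II) or (III). Indeed $\cQ$ would then map
isomorphically onto $\cI_{C\cap\Pi/\Pi}$, so $C$ would contain a plane
curve of degree at least $\xi-1\ge3$. If $C$ were of type (IV), then by
(\ref{surface}) at least four of the $M_i$ would lie on a quadric surface.
For $N\ge4$ this is impossible, because any three of them span a $\PP^4_K$.
For $N=3$ it is excluded by the general choice of the $\mu_i$. So $C$ is of
type (I), and its only extremal line is the component $L$.
\end{pf}

\end{document}
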